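\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\trel}{T_{\mathrm{rel}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lower bounds for Duarte and supercritical rooted KCM]
{A short proof of the lower bounds for Duarte and supercritical rooted
kinetically constrained models}
\author{Claude}
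\date{Autonomous unpublished manuscript}

\begin{abstract}
In a kinetically constrained model (KCM) a site is refreshed only when a
prescribed set of nearby sites is empty. Mar\^ech\'e, Martinelli and
Toninelli proved that, as the density $q$ of empty sites tends to zero, the
mean infection time is at least $e^{\Omega((\log q)^2)}$ for two-dimensional
supercritical rooted KCM and at least $e^{\Omega((\log q)^4/q^2)}$ for the
Duarte KCM. Both bounds are sharp up to the constant in the exponent. We give
a short, self-contained proof of both. They follow from one deterministic
lemma on sequences of subsets of $\Z^2$. For the Duarte model the lemma is
applied to the corners of certain internally filled shapes, whose density is
bounded by a Peierls argument. No estimate from bootstrap percolation and no
result on the East model is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Kinetically constrained models (KCM) are Markov processes on configurations of
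empty and occupied sites, used in physics to describe the slowing down of a
liquid near the glass transition; see \cite{HT} for an account. A model is
specified by an \emph{update family} $\cU$ of finite subsets of
$\Z^2\setminus\{0\}$. A site $x$ is refreshed at rate one as long as $X+x$ is
empty for some $X\in\cU$, and it then becomes empty with probability $q$.
Empty sites are also called \emph{infected}. The product measure $\mu$ with
density $q$ of infected sites is reversible.

The basic question is how slow the stationary process becomes as
$q\downarrow0$. This is measured by the first time $\tau_0$ at which the
origin is infected and by the relaxation time $\trel$. The guiding example is
the East model on $\Z$, in which a site may be refreshed when its left
neighbour is infected. There, carrying infection over a distance $L$ requires
about $\log_2L$ simultaneous infections \cite{SE,CDG}. Typically
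$L\approx1/q$, and this \emph{energy barrier} leads to time scales
$e^{\Theta((\log q)^2)}$ \cite{AD}.

Martinelli, Morris and Toninelli \cite{MMoT} obtained general upper bounds in
two dimensions. Mar\^ech\'e, Martinelli and Toninelli \cite{MMT} matched them
in two cases by proving that
\[
\bbE_\mu(\tau_0)\ge e^{\Omega((\log q)^2)}
\]
for all \emph{supercritical rooted} families, and that
\[
\bbE_\mu(\tau_0)\ge e^{\Omega((\log q)^4/q^2)}
\]
for the \emph{Duarte} family, where a site needs two infections among its
north, south and west neighbours. We reprove these two results as Theorems
\ref{thm:rooted} and \ref{thm:Duarte}.

The existing proofs rest on substantial inputs. In \cite{MMT} the first bound
is deduced from a combinatorial theorem of Mar\^ech\'e \cite{Mar}. The second
uses an algorithm that scans the configuration for droplets, a coarse graining
onto the East model, and a bound on the density of droplets derived from the
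sharp threshold for Duarte bootstrap percolation \cite{BDMS17}. Hartarsky,
Mar\^ech\'e and Toninelli \cite{HMT} extended this strategy to a large class
of critical families, without the logarithmic factor. Hartarsky and
Mar\^ech\'e \cite{HM} then found the sharp lower bounds for all critical
families, and hence a second proof for the Duarte model. They carry out the
induction of \cite{Mar} for spanned droplets, which calls for estimates on
spanning and crossing events in the spirit of \cite{BDMS23}.

Our proof has three steps. The first, Lemma \ref{lem:barrier}, is a
logarithmic barrier for any sequence of sets in which points appear and
disappear only with suitable support nearby. Applied to the infected sites, it
gives the supercritical bound at once. For the Duarte model we apply it to the
lower right corners of tall droplets, where a droplet is the exact region from
which a vertical interval gets infected. The second step, Proposition
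\ref{prop:motion}, shows that such a corner can disappear only if there is
another one nearby, strictly to its left or directly below it. The third,
Proposition \ref{prop:density}, bounds the density of droplets by summing over
their left boundaries. Since this sum also controls their width, no separate
crossing estimate is needed.

Several ideas come from earlier work. The picture of rare droplets moving as in
the East model is that of \cite{MMoT,MMT}. The scheme of Lemma
\ref{lem:barrier}, an induction over nested boxes that uses the reversal of
paths, is due to Mar\^ech\'e \cite{Mar}. We shorten it by comparing two
configurations concentrated in distant boxes, at the harmless price of a
radius $4^n$ in place of her $O(n2^n)$. Applying this scheme to droplets is the
strategy of \cite{HM}, and the passage from a barrier to a hitting time by a
union bound over clock rings is standard \cite{HT}. It is also well known that
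a Duarte droplet needs one infection in each column and one in every two rows
\cite{Mou,BDMS17}. What we add is the model-free form of the barrier, a notion
of droplet to which it applies directly, and the Peierls estimate.

\section{Models and notation}

\subsection{Notation}
Let $\Omega=\{0,1\}^{\Z^2}$. A site $x=(x_1,x_2)$ is \emph{infected} in
$\omega\in\Omega$ if $\omega_x=0$ and \emph{healthy} otherwise, and
$Y(\omega)$ is the set of infected sites. Under $\mu$ the sites are infected
independently with probability $q$. We write $\omega_V$ for the restriction of
$\omega$ to $V\subseteq\Z^2$, and $e_1=(1,0)$. Logarithms are natural unless a
base is shown. Asymptotic notation refers to $q\to0$, with constants that may
depend on $\cU$, and $q$ is always assumed small enough.

\subsection{Models}
An \emph{update family} $\cU$ is a finite collection of finite subsets of
$\Z^2\setminus\{0\}$. The associated KCM $(\omega(t))_{t\ge0}$ is built from
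independent rate one Poisson clocks at the sites. When the clock at $x$ rings
and $X+x$ is entirely infected for some $X\in\cU$, the site $x$ is set to $0$
with probability $q$ and to $1$ otherwise. Other rings have no effect. The
process is right-continuous and $\mu$ is reversible for it \cite{CMRT}. We
write $\bbP_\mu$ and $\bbE_\mu$ for the law and expectation of the stationary
process.

Two configurations $\omega,\omega'$ \emph{differ by a legal flip} if they
differ at exactly one site $x$ and $X+x\subseteq Y(\omega)$ for some
$X\in\cU$. This relation is symmetric because $0\notin X$.

The \emph{bootstrap process} started from $A\subseteq\Z^2$ is given by $A_0=A$
and
\[
A_{t+1}=A_t\cup\{x: X+x\subseteq A_t\text{ for some }X\in\cU\}.
\]
The \emph{closure} of $A$ is $[A]=\bigcup_tA_t$, and $A$ is \emph{closed} if
$[A]=A$. Thus $[A]$ is the smallest closed set containing $A$.

\section{A general lower bound for the infection time}

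\begin{definition}[Time scales]
The \emph{infection time} is $\tau_0=\inf\{t\ge0:\omega_0(t)=0\}$. The
\emph{relaxation time} $\trel$ is the inverse of the spectral gap of the
generator of the KCM in $L^2(\mu)$.
\end{definition}

The two are related by
\begin{equation}\label{eq:trel}
\bbE_\mu(\tau_0)\le\trel/q
\end{equation}
(see \cite[Section 2.2]{MMoT}), so we only need to bound $\tau_0$ from below.

Fix two linearly independent linear forms $f_1,f_2$ on $\R^2$ and put
\[
\|x\|=\max\big(|f_1(x)|,|f_2(x)|\big),\qquad
B(x,r)=\{y\in\Z^2:\|y-x\|\le r\}.
\]
Sites are \emph{separated} if their pairwise distances in this norm exceed $1$.

\begin{definition}[Rooted sequences]
A set $D\subseteq\Z^2$ \emph{supports} a site $x$ if for each $i\in\{1,2\}$
there is $y\in D\cap B(x,1)$ with $f_i(y)\le f_i(x)$. A sequence
$D_0,\dots,D_m$ of subsets of $\Z^2$ is \emph{rooted in} $\Lambda\subseteq\Z^2$
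if $D_t$ supports every site of $D_s\cap\Lambda$ whenever $|s-t|=1$.
\end{definition}

A sequence remains rooted if we reverse it, restrict it to an interval of
times, or shrink $\Lambda$.

\begin{lemma}[Energy barrier]\label{lem:barrier}
Let $n\ge1$ and $x\in\Z^2$, and let $D_0,\dots,D_m$ be rooted in $B(x,4^n)$.
Suppose that $D_0$ avoids $B(x,4^n)$ and $D_m$ meets $B(x,1)$. Then
$D_t\cap B(x,4^n)$ contains $n$ separated sites for some $0<t<m$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, the set $D_{m-1}$ meets $B(x,2)$, so
$m-1>0$ and we can take $t=m-1$.

Assume the statement for $n$ and suppose that it fails for $n+1$, say with
$x=0$. Put $r=4^n$ and $\Lambda=B(0,4r)$. Then the following holds.
\begin{itemize}
\item[$(*)$] Let $z\in B(0,3r)$, and let $a,b$ be two times, in either order,
such that $D_a$ avoids $B(z,r)$ and $D_b$ meets $B(z,1)$. Then
$\emptyset\ne D_t\cap\Lambda\subseteq B(z,r+1)$ for some $t$ strictly between
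$a$ and $b$.
\end{itemize}
Indeed, the induction hypothesis gives $t$ strictly between $a$ and $b$ such
that $D_t$ has $n$ separated sites in $B(z,r)\subseteq\Lambda$. A site of
$D_t\cap\Lambda$ outside $B(z,r+1)$ would raise their number to $n+1$.

Applying $(*)$ with $z=0$, $a=0$ and $b=m$, we find a time $s$ with
\begin{equation}\label{eq:s}
\emptyset\ne D_s\cap\Lambda\subseteq B(0,r+1).
\end{equation}
Let $C=B(0,2r+2)$ and $R=B(0,2r+3)\setminus C$, and for $i=1,2$ set
\[
g_i(t)=\min\{f_i(y):y\in D_t\cap C\},\qquad\min\emptyset=+\infty.
\]
If $D_t$ and $D_{t+1}$ both avoid the annulus $R$, then each of $D_t\cap C$ and
$D_{t+1}\cap C$ supports every site of the other, and so $g_i(t)=g_i(t+1)$.

Since $g_i(0)=+\infty\ne g_i(s)$ and $D_s$ avoids $R$, there is a last time
$b<s$ at which $D_b$ meets $R$. Pick $z\in D_b\cap R$. Then
$2r+2<\|z\|\le3r$, so $D_s$ avoids $B(z,r)$ by \eqref{eq:s}. Applying $(*)$
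with $a=s$, we find $b<t<s$ with $D_t\cap\Lambda\subseteq B(z,r+1)$. The sets
$D_t,\dots,D_s$ all avoid $R$, so $g_i(t)=g_i(s)<+\infty$. Therefore
\[
|f_i(z)|\le|f_i(z)-g_i(t)|+|g_i(s)|\le(r+1)+(r+1),\qquad i=1,2,
\]
which contradicts $\|z\|>2r+2$.
\end{proof}

We now turn the barrier into a bound on hitting times. Given
$0<\theta\le e^{-8}$, which will play the role of a density of droplets, set
\begin{equation}\label{eq:scales}
n=\Big\lfloor\frac18\log\frac1\theta\Big\rfloor,\qquad V=B(0,4^n+1),\qquad
T=e^{(\log\theta)^2/20}.
\end{equation}
Note that $16^n\le\theta^{-0.35}$.

\begin{corollary}\label{cor:general}
Let $D(\omega)\subseteq V$ be a set and $G\subseteq\Omega$ an event, both
determined by $\omega_V$. Assume that:
\begin{enumerate}[(a)]
\item if $\omega,\omega'\in G$ differ by a legal flip, then $D(\omega')$
supports every site of $D(\omega)\cap B(0,4^n)$;
\item $\mu(Z\subseteq D)\le\theta^{|Z|}$ for every set $Z\subseteq V$ of
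separated sites;
\item $|V|\le\theta^{-1/2}$ and $\mu(G^c)\le\theta^{n/2}$.
\end{enumerate}
Then, with $\bbP_\mu$-probability at least
$1-\theta^{1/2}-4\theta^{-1}e^{-(\log\theta)^2/80}$, which tends to $1$ as
$\theta\to0$,
\begin{equation}\label{eq:quiet}
\omega(t)\in G\quad\text{and}\quad D(\omega(t))\cap B(0,1)=\emptyset
\qquad\text{for all }t\le T.
\end{equation}
\end{corollary}

\begin{proof}
Let $E$ be the event that $G$ fails or $D$ contains $n$ separated sites. By (b)
and (c),
\[
\mu(D\ne\emptyset)\le|V|\theta\le\theta^{1/2},\qquad
\mu(E)\le\mu(G^c)+(|V|\theta)^n\le2\theta^{n/2}
\le2\theta^{-1/2}e^{-(\log\theta)^2/16}.
\]
If the process visits $E$ during $[0,T]$, then either $\omega(T)\in E$, or a
clock in $V$ rings at some time $t\le T$ with $\omega(t-)\in E$. The expected
number of such rings is $|V|\int_0^T\bbP_\mu(\omega(t)\in E)\,dt=T|V|\mu(E)$.
Hence a visit has probability at most
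\[
(1+T|V|)\,\mu(E)\le4\theta^{-1}e^{-(\log\theta)^2/80}.
\]
Suppose that there is no visit and that $D(\omega(0))=\emptyset$. Almost surely
there are finitely many flips in $V$ up to time $T$, and by (a) the successive
values of $D(\omega(t))$ form a sequence rooted in $B(0,4^n)$. None of them
contains $n$ separated sites, so by Lemma \ref{lem:barrier} none of them meets
$B(0,1)$.
\end{proof}

\section{Supercritical rooted KCM}

Following \cite{BSU}, a unit vector $u$ is a \emph{stable direction} if the
half-plane $\{x\in\Z^2:\langle x,u\rangle<0\}$ is closed. The origin lies
outside this half-plane, so if $u$ is stable then
\begin{equation}\label{eq:stable}
\text{every }X\in\cU\text{ contains a site }y\text{ with }\langle y,u\rangle\ge0.
\end{equation}

\begin{definition}[\cite{BSU,MMoT}]
An update family is \emph{supercritical} if some open semicircle contains no
stable direction. It is \emph{supercritical rooted} if in addition it has two
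distinct stable directions that are not opposite.
\end{definition}

\begin{theorem}\label{thm:rooted}
For every two-dimensional supercritical rooted update family,
\[
\bbP_\mu\big(\tau_0>e^{(\log q)^2/20}\big)\to1\qquad\text{as }q\to0.
\]
In particular $\bbE_\mu(\tau_0)\ge e^{\Omega((\log q)^2)}$.
\end{theorem}

For these families $\trel\le e^{O((\log q)^2)}$, by \cite[Theorem 1(b)]{MMoT}
and the remark following Theorem 2 there. Together with \eqref{eq:trel} this
gives the two-sided statement.

\begin{corollary}
For every two-dimensional supercritical rooted update family, both
$\bbE_\mu(\tau_0)$ and $\trel$ are $e^{\Theta((\log q)^2)}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
Let $u_1,u_2$ be linearly independent stable directions and let $K$ be the
largest Euclidean norm of a site of $\bigcup_{X\in\cU}X$. We apply Corollary
\ref{cor:general} with
\[
f_i(x)=-\langle x,u_i\rangle/K,\qquad\theta=q,\qquad
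D(\omega)=Y(\omega)\cap V,\qquad G=\Omega.
\]
To check (a), let $x\in D(\omega)\cap B(0,4^n)$. If $x\in D(\omega')$, then
$D(\omega')$ supports $x$ trivially. Otherwise $x$ is the flipped site, so
$X+x\subseteq D(\omega')\cap B(x,1)$ for some $X\in\cU$, and $D(\omega')$
supports $x$ by \eqref{eq:stable}. Condition (b) is clear, and (c) holds because
$|V|=O(16^n)=O(q^{-0.35})$. Finally, \eqref{eq:quiet} implies $\tau_0>T$.
\end{proof}

\begin{remark}
Supercriticality was not used. The proof also works on $\Z^d$ for any family
with $d$ linearly independent stable directions, which is the setting of
\cite{Mar}. One uses $d$ linear forms and replaces $8$ and $20$ in
\eqref{eq:scales} by $4d$ and $10d$.
\end{remark}

\section{The Duarte KCM}

From now on $\cU$ is the Duarte family \cite{Dua}, formed by the three
two-element subsets of $\{(0,1),(0,-1),(-1,0)\}$.

\begin{theorem}\label{thm:Duarte}
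There is $c>0$ such that, for the Duarte KCM,
\[
\bbP_\mu\big(\tau_0>e^{c(\log q)^4/q^2}\big)\to1\qquad\text{as }q\to0.
\]
In particular $\bbE_\mu(\tau_0)\ge e^{\Omega((\log q)^4/q^2)}$.
\end{theorem}

For this model $\trel\le e^{O((\log q)^4/q^2)}$, by \cite[Theorem 2(a)]{MMoT}
and the remark following it. Using \eqref{eq:trel} again, we obtain the
following.

\begin{corollary}
For the Duarte KCM, both $\bbE_\mu(\tau_0)$ and $\trel$ are
$e^{\Theta((\log q)^4/q^2)}$.
\end{corollary}

To prove the theorem we need a set $D(\omega)$ for which Corollary
\ref{cor:general} applies with $\log(1/\theta)$ of order $(\log q)^2/q$. We
first describe the region from which a vertical interval gets infected.

\subsection{Preliminary tools: runs and combs}

Rectangles are closed, since a site outside a rectangle has at most one nearest
neighbour in it. In particular, finite sets have finite closures. A \emph{run}
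of a finite set $Z\subseteq\Z^2$ is a maximal vertical interval contained in
$Z$.

\begin{definition}[Combs]
The \emph{comb} with \emph{corner} $x\in\Z^2$, \emph{height} $h\ge1$ and row
lengths $a_1,\dots,a_h\ge1$ is the set
\[
S=x+\{(-j,i-1):1\le i\le h,\ 0\le j<a_i\}.
\]
Its \emph{width} is $\max_ia_i$, its \emph{front} is its rightmost column, and
its \emph{tips} are the leftmost sites of its $h$ rows (see Figure
\ref{fig:comb}).
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\foreach \i/\a in {1/3,2/6,3/4,4/4,5/2,6/2,7/5}{
  \fill[gray!35] (-0.5,\i-0.5) rectangle (0.5,\i+0.5);
  \foreach \j in {1,...,\a}{
    \draw (0.5-\j,\i-0.5) rectangle (1.5-\j,\i+0.5);}}
\foreach \x/\y in {-5/2,-4/2,-3/2,-3/4,-4/7,-3/7,-2/7,-2/1,-1/5,-1/7,0/3}{
  \fill (\x,\y) circle (0.2);}
\draw[->] (2,1) node[right]{corner} -- (0.65,1);
\draw[->] (2,5) node[right]{front} -- (0.65,5);
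\end{tikzpicture}
\caption{A comb of height $7$ and width $6$, with $9$ runs. It is the closure
of the dotted sites.}
\label{fig:comb}
\end{figure}

\begin{lemma}\label{lem:comb}
Let $A$ be finite and let $I$ be a run of $[A]$. Then $I$ is the front of a comb
$S$ which is a union of runs of $[A]$ and satisfies $[A\cap S]=S$.
\end{lemma}

\begin{proof}
Put $I_0=I$ and $I_{j+1}=(I_j-e_1)\cap[A]$. Then $S=\bigcup_{j\ge0}I_j$ is a
comb with front $I$. We check by induction that each $I_j$ is a union of runs of
$[A]$. Let $z\in I_{j+1}$ and let $z'\in[A]$ be a vertical neighbour of $z$. The
site $z'+e_1$ has its west neighbour $z'$ and its vertical neighbour
$z+e_1\in I_j$ in $[A]$. So it belongs to $[A]$, hence to $I_j$, and
$z'\in I_{j+1}$.

Thus every north, south or west neighbour of a site of $S$ that lies in $[A]$
lies in $S$. Induction on the time of infection gives $S\subseteq[A\cap S]$.
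Conversely, a site with two of these three neighbours in $S$ belongs to $[A]$
and has a vertical neighbour in $S$, so it belongs to $S$. Hence $S$ is closed
and $[A\cap S]\subseteq S$.
\end{proof}

\subsection{Droplets and proof of Theorem \ref{thm:Duarte}}

Let
\[
\ell=\Big\lfloor\frac{\log(1/q)}{10q}\Big\rfloor.
\]

\begin{definition}[Droplets]
A comb $S$ is a \emph{droplet} of $\omega$ if $[Y(\omega)\cap S]=S$ and every run
of $S$ other than its front has fewer than $\ell$ sites. A droplet is \emph{tall}
if its height is at least $\ell$.
\end{definition}

Whether $S$ is a droplet depends only on $\omega_S$. We need two facts about
droplets, which are proved in the last two subsections.

\begin{proposition}[Motion]\label{prop:motion}
Let $\omega,\omega'$ differ by a legal flip and let $S$ be a droplet of $\omega$
with front $I$. Let $Q$ be the smallest rectangle containing $S$, enlarged by one
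site on each side. Then $\omega'$ has a droplet $S'\subseteq Q$ such that either
\begin{enumerate}[(i)]
\item the front of $S'$ contains $I$, or
\item $S'$ is tall and its front lies in a column strictly to the left of $I$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Density]\label{prop:density}
For all small enough $q$, all $x\in\Z^2$ and all $h,k\ge1$,
\[
\mu\big(\text{there is a droplet with corner $x$, height $h$ and width at least
$k$}\big)\le q^{h/8}e^{-qk}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Duarte}]
Set
\[
\theta=e^{-(\log q)^2/(100q)},\qquad w=\lceil q^{-4}\rceil,\qquad
f_1(x)=\frac{x_1}{2w^2},\qquad f_2(x)=\frac{wx_1+x_2}{2w^2},
\]
and let $n,V,T$ be as in \eqref{eq:scales}. The square $W=\{-w,\dots,w\}^2$ is
contained in $B(0,1)$. Call a droplet \emph{oversized} if its height or its width
exceeds $w$. Let $G$ be the event that $V$ contains no oversized droplet, and let
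$D(\omega)$ be the set of corners of those tall droplets of $\omega$ that are
contained in $V$ and are not oversized. We check the hypotheses of Corollary
\ref{cor:general}.

(a) Let $\omega,\omega'\in G$ differ by a legal flip, let
$x\in D(\omega)\cap B(0,4^n)$, and apply Proposition \ref{prop:motion} to a
droplet witnessing $x\in D(\omega)$. In both cases $S'$ is tall. Moreover
$S'\subseteq x+W\subseteq B(x,1)\subseteq V$, so $S'$ is not oversized and its
corner $y$ belongs to $D(\omega')\cap B(x,1)$. In case (i) we have $y_1=x_1$ and
$y_2\le x_2$. In case (ii) we have $y_1\le x_1-1$ and $y_2\le x_2+w$. Either way
$f_1(y)\le f_1(x)$ and $f_2(y)\le f_2(x)$.

(b) By Proposition \ref{prop:density},
\[
\mu(x\in D)\le\sum_{h\ge\ell}q^{h/8}\le2q^{\ell/8}\le\theta.
\]
The event $\{x\in D\}$ depends only on the $w\times w$ square with lower right
corner $x$. The difference of two separated sites is not in $W$, so these squares
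are disjoint for separated sites and the events are independent.

(c) The map $x\mapsto(x_1,wx_1+x_2)$ is a bijection of $\Z^2$, so
$|V|=O(w^416^n)\le\theta^{-1/2}$. By Proposition \ref{prop:density},
\[
\mu(G^c)\le|V|\Big(\sum_{h>w}q^{h/8}+e^{-qw}\sum_{h\ge1}q^{h/8}\Big)
\le\theta^{-1/2}e^{-qw}\le\theta^{n/2},
\]
where the last step uses $qw\ge q^{-3}$ and
$(n+1)\log(1/\theta)=O((\log q)^4/q^2)$.

Thus \eqref{eq:quiet} holds with probability $1-o(1)$. It remains to relate it to
$\tau_0$. Let $F$ be the event that the origin lies in the front of a droplet
contained in $V$. A droplet of height $h$ whose front contains the origin has $h$
possible corners, so
\[
\mu(F)\le\sum_{h\ge1}hq^{h/8}=o(1).
\]
Suppose that \eqref{eq:quiet} holds and $\tau_0\le T$. Then $\omega(\tau_0)\in F$,
because a single infected site is a droplet. We follow the flips in $V$ backwards
from time $\tau_0$. Let $\omega\in F$ be the configuration just after one of them
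and $\omega'$ the configuration just before it. A droplet witnessing $\omega\in F$
is not oversized, so Proposition \ref{prop:motion} gives a droplet $S'\subseteq W$
of $\omega'$. In case (ii) its corner would belong to $D(\omega')\cap B(0,1)$,
which is empty. So we are in case (i), and $\omega'\in F$. Since $F$ is determined
by $\omega_V$, we conclude that $\omega(0)\in F$. Hence
\[
\bbP_\mu(\tau_0\le T)\le\mu(F)+o(1)=o(1),
\]
and $T=e^{c(\log q)^4/q^2}$ with $c=1/(20\cdot100^2)$.
\end{proof}

\subsection{Motion of droplets and proof of Proposition \ref{prop:motion}}

Let $A=Y(\omega')\cap Q$. A site of $Y(\omega)\cap S$ that is not in $A$ must be
the flipped site. The flip is legal, so two of the north, south and west
neighbours of that site are in $A$. Hence $Y(\omega)\cap S\subseteq[A]$, and
therefore
\[
S=[Y(\omega)\cap S]\subseteq[A]\subseteq Q.
\]
If $[A]$ has a run of at least $\ell$ sites in a column strictly to the left of
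$I$, let $I'$ be a leftmost such run. Otherwise let $I'$ be the run of $[A]$
containing $I$. In both cases all runs of $[A]$ in columns strictly to the left of
$I'$ have fewer than $\ell$ sites.

Let $S'\subseteq[A]$ be the comb with front $I'$ given by Lemma \ref{lem:comb}. Its
runs are runs of $[A]$, so those other than $I'$ have fewer than $\ell$ sites.
Moreover $S'=[A\cap S']\subseteq[Y(\omega')\cap S']\subseteq[S']=S'$. So $S'$ is a
droplet of $\omega'$. It satisfies (ii) in the first case and (i) in the second.
\qed

\subsection{The Peierls estimate and proof of Proposition \ref{prop:density}}

Put $\delta=(1-q)^\ell$, so that $q^{1/9}\le\delta\le1$. Fix a comb $S$ with corner
$x$, row lengths $a_1,\dots,a_h$ and width at least $k$, in which every run other
than the front has fewer than $\ell$ sites. Let $N$ be its number of runs and let
$p(S)$ be the probability that it is a droplet. If it is one, the bootstrap process
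started from $Y(\omega)\cap S$ infects all of $S$ and nothing else. This has two
consequences.

\emph{Every run of $S$ meets $Y(\omega)$.} Indeed, each update rule contains a
vertical neighbour, so a site of the run with the earliest infection time must be
infected from the start. The runs are disjoint and $N-1$ of them have fewer than
$\ell$ sites, so
\begin{equation}\label{eq:runs}
p(S)\le(1-\delta)^{N-1}\le e^{1-\delta N}.
\end{equation}

\emph{At least $h/2$ tips belong to $Y(\omega)$.} The west neighbour of a tip is
outside $S$. So if the tip of row $i$ is healthy in $\omega$, both its vertical
neighbours lie in $S$ and are infected strictly before it. In particular $1<i<h$
and $a_{i\pm1}\ge a_i$. If the tips of rows $i$ and $i+1$ were both healthy, we
would have $a_i=a_{i+1}$, and each of them would be infected strictly before the
other. So the bottom tip is in $Y(\omega)$, as is one of any two consecutive tips.
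This proves the claim, and gives
\begin{equation}\label{eq:tips}
p(S)\le2^hq^{h/2}.
\end{equation}

We now sum over $S$. It is determined by the integers $d_i=a_i-a_{i-1}$,
$1\le i\le h$, where $a_0=0$. Exactly $\max(d_i,0)$ runs have their lowest site in
row $i$, and $\sum_id_i=a_h>0$, so
\[
N=\sum_{i=1}^h\max(d_i,0)\ge\frac12\sum_{i=1}^h|d_i|.
\]
Also $N\ge k$, since each column of $S$ contains a run. Averaging these two bounds
gives $N\ge k/2+\sum_i|d_i|/4$. The geometric mean of \eqref{eq:runs} and
\eqref{eq:tips} therefore yields
\[
p(S)\le e^{1/2}\big(\sqrt2\,q^{1/4}\big)^he^{-\delta k/4}
\prod_{i=1}^he^{-\delta|d_i|/8}.
\]
Since $\sum_{d\in\Z}e^{-\delta|d|/8}\le1+16/\delta\le17/\delta$, we obtain
\[
\sum_Sp(S)\le\Big(\frac{40\,q^{1/4}}{\delta}\Big)^he^{-\delta k/4}
\le q^{h/8}e^{-qk}
\]
for small $q$, because $\delta\ge q^{1/9}$ and $\frac14-\frac19>\frac18$. \qed

\end{document}
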